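\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Entropy formula of folding type and stable dimension]
{Entropy formula of folding type: full stable dimension without absolute continuity}
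\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entropy formula, folding entropy, inverse SRB measure, dimension, degeneracy}
\thanks{2020 {\it Mathematics Subject Classification}. 37C40, 37C45, 37D25, 37A60}

\begin{abstract}
The vanishing of Ruelle's entropy production is governed by the entropy formula of folding type
\[h_{\mu}(f)= F_{\mu}(f)-\int\sum\nolimits_{\lambda_i(x)<0} \lambda_i(x)d\mu(x).\]
Liu conjectured that this formula characterizes inverse SRB measures. Liao and Wang obtained such a characterization under an integrability hypothesis and an additional condition on the Jacobian of $\mu$. This paper settles both directions of the conjecture. For every invariant measure of every $C^{1+\alpha}$ map, the formula holds if and only if the conditional measures on stable manifolds have full dimension; in particular it holds for all inverse SRB measures. The converse fails for every Anosov endomorphism that is neither invertible nor expanding. It also fails for the SRB measure of an explicit real-analytic map of the two-torus, which is singular and has zero entropy production.
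\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^{1+\alpha}$ map $(0<\alpha\le1)$ of a compact Riemannian manifold $M$ without boundary, and let $\mu$ be an invariant Borel probability measure. The map may be non-invertible and may have degeneracy, i.e., points where $\det D_xf=0$. The Lyapunov exponents $\lambda_i(x)$, listed with multiplicity, then take values in $[-\infty,\infty)$.

For diffeomorphisms, the work of Ledrappier, Strelcyn and Young \cite{LS,LY1} (see \cite{Brown} for $C^{1+\alpha}$ regularity) shows that the Pesin entropy formula
\begin{equation}\label{pesin}
h_\mu(f)=\int\sum\nolimits_{\lambda_i(x)>0}\lambda_i(x)d\mu(x)
\end{equation}
holds exactly for SRB measures, those with absolutely continuous conditional measures on unstable manifolds. Qian and Zhu \cite{QZ} extended this to endomorphisms.

In the backward direction one has to account for the choice of a preimage. Ruelle \cite{Ruelle96} did so through the folding entropy $F_\mu(f)=H_\mu(\epsilon|f^{-1}\epsilon)$, where $\epsilon$ is the partition of $M$ into points. The inequality
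\begin{equation}\label{ineq}
h_{\mu}(f)\le F_{\mu}(f)-\int\sum\nolimits_{\lambda_i(x)<0} \lambda_i(x)d\mu(x),
\end{equation}
which he proposed, is due to Liu \cite{Liu03} under conditions on the degeneracy, and to Liao and Wang \cite{LW1} in general. Its equality case
\begin{equation}\label{formula}
h_{\mu}(f)= F_{\mu}(f)-\int\sum\nolimits_{\lambda_i(x)<0} \lambda_i(x)d\mu(x)
\end{equation}
is the {\it entropy formula of folding type}. For a measure satisfying \eqref{pesin}, it says that the entropy production $e_\mu(f)=F_\mu(f)-\int\log|\det D_xf|d\mu$ vanishes.

Let $E^s(x)$ be the space of vectors with negative exponent, $-\infty$ included, and put $k(x)=\dim E^s(x)$. Let $\mu^\xi_x$ be the conditional measures for a measurable partition $\xi$ subordinate to the stable manifolds (Definition \ref{def:sub}). Write $\cH^k$ for the $k$-dimensional Hausdorff measure, which is the Riemannian volume on $k$-dimensional submanifolds.

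\begin{Def}\label{def:main}
We call $\mu$ an {\it inverse SRB measure} if $\mu^\xi_x\ll\cH^{k(x)}$ for $\mu$-a.e. $x$, and {\it singular on stable manifolds} if $\mu^\xi_x\perp\cH^{k(x)}$ for $\mu$-a.e. $x$. The {\it stable dimension} of $\mu$ at $x$ is
\[\delta^s(x)=\lim_{r\to0}\frac{\log\mu^\xi_x(B(x,r))}{\log r},\]
when the limit exists.
\end{Def}

None of these notions depends on $\xi$. The following conjecture of Liu \cite{Liu03} is the subject of \cite{Liu08,LW}.

\medskip
\noindent{\bf Conjecture.} The formula \eqref{formula} holds if and only if $\mu$ is an inverse SRB measure.
\medskip

For $C^2$ maps without degeneracy, Liu \cite{Liu08} proved that inverse SRB measures satisfy \eqref{formula}. He proved the converse under a regularity condition on the Jacobian $J_f(x)=1/\mu_x^{f^{-1}\epsilon}(\{x\})$ of $\mu$, which holds when $J_f$ has a H\"older continuous extension. Liao and Wang \cite{LW} treated $C^{1+\alpha}$ maps with degeneracy, assuming
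\begin{equation}\label{integrable}
\log|\det D_xf|\in L^1(\mu).
\end{equation}
Their main theorem states that $\mu$ is then inverse SRB if and only if it satisfies both \eqref{formula} and a condition (H)$''$, which asks that a series built from $J_f$ be integrable along stable manifolds. Constructions of inverse SRB measures can be found in \cite{Mih,LW,JS}.

These results leave open whether \eqref{integrable} and (H)$''$ are needed. We show that the first is not, and that the second cannot be dropped. Our main theorem identifies the measures satisfying the formula.

\begin{Thm}\label{thm1}
Let $f:M\to M$ be a $C^{1+\alpha}$ map and $\mu$ any $f$-invariant Borel probability measure. Then $\delta^s(x)$ exists for $\mu$-a.e. $x$, and the entropy formula of folding type \eqref{formula} holds if and only if
\[\delta^s(x)=\dim E^s(x)\quad\text{for $\mu$-a.e. }x.\]
In that case \eqref{integrable} holds. In particular, every inverse SRB measure satisfies \eqref{formula} and \eqref{integrable}.
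\end{Thm}

\begin{Rmk}
Each side of the equivalence in \cite{LW} therefore implies \eqref{integrable}, and that hypothesis can be deleted there. For $C^2$ maps without degeneracy, the equivalence in Theorem \ref{thm1} follows from the Ledrappier--Young type formula of Shu \cite{Shu}. Theorem \ref{thm:LY} below extends that formula to $C^{1+\alpha}$ maps with degeneracy.
\end{Rmk}

The Conjecture thus asks whether full dimension forces absolute continuity. Recall that a local diffeomorphism $f$ is an {\it Anosov endomorphism} if $Df$ preserves and uniformly contracts a continuous subbundle $E^s$, and uniformly expands $TM/E^s$. For such $f$ put
\[\cG=\Big\{g\in C(M):\ g>0,\ \sum\nolimits_{fz=y}g(z)=1\text{ for all }y\in M\Big\}.\]
This space is complete for the metric $\|\log g-\log g'\|_\infty$.

\begin{Thm}\label{thm2}
Let $M$ be connected and let $f$ be a $C^{1+\alpha}$ Anosov endomorphism which is neither invertible nor expanding. For every $g$ in a residual subset of $\cG$, there is an ergodic measure $\mu$ with $J_f=1/g$ $\mu$-a.e. which satisfies \eqref{formula} and is singular on stable manifolds.
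\end{Thm}

\begin{Rmk}
Hence the Conjecture holds for an Anosov endomorphism of a connected manifold precisely when the map is invertible (by \cite{LY1,Brown}) or expanding (by Theorem \ref{thm1}). It fails on open sets of maps, and already for linear maps of $\T^2$. Moreover, H\"older continuity of the Jacobian in Liu's theorem cannot be weakened to continuity.
\end{Rmk}

For entropy production the relevant measures are the SRB measures. The Conjecture fails for them as well.

\begin{Thm}\label{thm3}
Let $f$ be the real-analytic local diffeomorphism
\[f(x,y)=\Big(2x,\ \frac y2+\cos2\pi x\Big)\]
of the two-torus $\R/\Z\times(\R\cup\{\infty\})$. Then $f$ has an ergodic SRB measure $\mu$, with basin of full area, which satisfies \eqref{formula} and $e_\mu(f)=F_\mu(f)=0$. This measure is singular with respect to area and singular on stable manifolds.
\end{Thm}

The proof of Theorem \ref{thm1} follows the scheme of Ledrappier and Young \cite{LY1,LY2}, comparing entropy and dimension one exponent at a time. In place of differentiation theorems it compares conditional information with products of coarser conditional probabilities, at a cost of $2\log n$. This mechanism appears in the work of Tong \cite{Tong} on $C^1$ diffeomorphisms with dominated splitting. Here it is applied to partitions defined by a shrinking grid along the orbit. No holonomies or inverse branches are then needed, which is what permits arbitrary degeneracy. A related formula for random diffeomorphisms is due to Brown and Rodriguez Hertz \cite{BRH}.

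Section \ref{pes} develops the necessary Pesin theory without assuming \eqref{integrable}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{dim} and \ref{ano}. Section \ref{app} turns to entropy production and proves Theorem \ref{thm3}.

\section{Pesin theory without integrability}\label{pes}

Unless stated otherwise, $\mu$ is ergodic in this section. Let $(\bar M,\tau,\bar\mu)$ be the inverse limit of $(M,f,\mu)$. Its points are the full orbits $\bar x=(x_j)_{j\in\Z}$, and $\tau$ is the left shift. Functions and partitions on $M$ are lifted to $\bar M$ through $\bar x\mapsto x_0$.

\subsection{Lyapunov neighborhoods}
Let $-\kappa_1>\dots>-\kappa_q$ $(q\ge0)$ be the distinct finite negative exponents, with multiplicities $m_1,\dots,m_q$. Let $m_\infty\ge0$ be the multiplicity of $-\infty$. Then
\[\dim E^s=m_1+\dots+m_q+m_\infty.\]
The exponents add up to $\int\log|\det Df|d\mu$, so \eqref{integrable} is equivalent to $m_\infty=0$. Put $\kappa_0=0$ and $\kappa_{q+1}=\infty$. The intervals $\Gamma_i=(\kappa_i,\kappa_{i+1})$, $0\le i\le q$, are called {\it gaps}.

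A measurable function $K:\bar M\to[1,\infty)$ is {\it tempered} if $\log K\circ\tau-\log K$ is bounded. By the ergodic theorem and recurrence, this implies $\log K(\tau^n\bar x)=o(n)$ a.e.

We use the Oseledets theorem for possibly singular matrices over an invertible base \cite{FLQ}, with the tempered estimates of \cite{DF}. It gives a measurable splitting of $T_{x_0}M$ into subspaces, one for each exponent. The derivative maps each of them into the corresponding subspace at $\tau\bar x$, bijectively if the exponent is finite. Let $c_1<c_2$ lie in one gap. Denote by $E^-(\bar x)$ and $E^+(\bar x)$ the sums of the subspaces with exponent less than $-c_2$ and greater than $-c_1$, respectively. Write $v=v^-+v^+$ accordingly, and put
\[\|v\|_{\bar x}=\max\Big\{\sum_{n\ge0}e^{c_2n}|Df^nv^-|,\ \sum_{n\ge0}e^{-c_1n}|(Df^n|_{E^+(\tau^{-n}\bar x)})^{-1}v^+|\Big\}.\]
The estimates of \cite{DF} on the growth in $E^\pm$ and on the two projections give a tempered $K_0$ with $\frac12|v|\le\|v\|_{\bar x}\le K_0(\bar x)|v|$. By construction,
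\begin{equation}\label{norm}
\|Dfv^-\|_{\tau\bar x}\le e^{-c_2}\|v^-\|_{\bar x},\qquad
\|Dfv^+\|_{\tau\bar x}\ge e^{-c_1}\|v^+\|_{\bar x}.
\end{equation}

\begin{Lem}\label{cone}
Let $c_1<c_2$ lie in one gap. There is a tempered function $K$ such that, for a.e. $\bar x$ and every $j_0\ge0$, the following holds with some $C=C(\bar x,j_0)$. If $y\in M$ and $d_j:=d(x_j,f^jy)\le1/K(\tau^j\bar x)$ for $j_0\le j\le N$, then
\begin{equation}\label{eq:cone}
d_j\le Ce^{-c_2j}d_0+K(\tau^N\bar x)e^{c_1N}d_N,\qquad j_0\le j\le N.
\end{equation}
If $E^-=\{0\}$, one can take $C=0$.
\end{Lem}

\begin{proof}
Use the norms associated with $c_1'<c_1$ and $c_2'>c_2$ in the same gap. Choose $\beta>0$ with $e^{-c_2'}+\beta\le e^{-c_2}$ and $e^{-c_1'}-\beta\ge e^{-c_1}$. The vectors $u_j=\exp_{x_j}^{-1}(f^jy)$ satisfy
\begin{equation}\label{taylor}
u_{j+1}=D_{x_j}fu_j+z_j,\qquad |z_j|\le C_0|u_j|^{1+\alpha}.
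\end{equation}
If $K$ is a large constant multiple of $K_0^{1/\alpha}$, then $\|z_j\|\le\beta\|u_j\|$ for $j_0\le j<N$. Hence
\[\|u_{j+1}^-\|\le e^{-c_2}\|u_j\|,\qquad
\|u_j^+\|\ge\|u_j^-\|\ \Longrightarrow\ \|u^+_{j+1}\|\ge e^{-c_1}\|u_j\|\ge\|u_{j+1}^-\|.\]
If $\|u_j^+\|\ge\|u_j^-\|$, this relation persists until time $N$, and $\|u_j\|\le e^{c_1(N-j)}\|u_N\|$. Otherwise it fails at all times in $[j_0,j]$, and $\|u_j\|\le e^{-c_2(j-j_0)}\|u_{j_0}\|$. Since $f^{j_0}$ is Lipschitz, \eqref{eq:cone} follows. The second case does not occur when $E^-=\{0\}$.
\end{proof}

\subsection{Increasing partitions along stable manifolds}
The stable set of $x$ is
\[W^s(x)=\Big\{y:\ \limsup_{n\to\infty}\frac1n\log d(f^nx,f^ny)<0\Big\}.\]
Ruelle's stable manifold theorem \cite[\S\S5--6]{Ruelle79} applies to arbitrary $C^{1+\alpha}$ maps and allows the exponent $-\infty$. For a.e. $x$ it provides an embedded $C^1$ disc $W^s_{\loc}(x)$, tangent to $E^s(x)$ at $x$, such that for every $a\in\Gamma_0$ the sets
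\[W_{a,r}(x)=\{y:\ d(f^nx,f^ny)\le re^{-an}\text{ for all }n\ge0\},\qquad r>0\text{ small},\]
form a basis of neighborhoods of $x$ in $W^s_{\loc}(x)$.

\begin{Def}\label{def:sub}
Let $\mu$ be any invariant measure. A measurable partition $\xi$ is {\it subordinate} to the stable manifolds if, for a.e. $x$, the element $\xi(x)$ lies in $W^s(x)$ and contains a neighborhood of $x$ in $W^s_{\loc}(x)$.
\end{Def}

The partitions used in \cite{Liu08,LW} are subordinate in this sense.

Embed $M$ in some $\R^{\mathsf n}$, and translate the dyadic grids by a common vector $\omega\in[0,1]^{\mathsf n}$. Let $B_n$ be the $n^{-2}2^{-n}$-neighborhood of the hyperplanes of the grid of side $2^{-n}$. The average of $\mu(B_n)$ over $\omega$ is at most $2\mathsf n/n^2$, so we may fix $\omega$ with $\sum_n\mu(B_n)<\infty$. In particular the hyperplanes are $\mu$-null.

For $t\ge0$ let $\cD_t$ be the partition of $M$ by the cubes of side $2^{-n_0-\lceil t/\log2\rceil}$. We take $n_0$ so large that its elements have diameter at most $r_0e^{-t}$, where $r_0<1$ is as small as we wish. The partitions $\cD_t$ increase with $t$, and $\#\cD_t\le Ce^{\mathsf nt}$. By the Borel--Cantelli lemma, for $0<b<b'$ and a.e. $x$,
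\begin{equation}\label{boundary}
B(f^jx,e^{-b'j})\subset\cD_{bj}(f^jx)\quad\text{for all large }j.
\end{equation}
For $a>0$ define
\[\eta_a=\bigvee_{j\ge0}f^{-j}\cD_{aj}.\]
We write $\zeta\preceq\zeta'$ when $\zeta'$ refines $\zeta$. A measurable partition $\xi$ of $\bar M$ is {\it increasing} if $\tau^{-1}\xi\preceq\xi$. Each $\eta_a$ is increasing, and $\eta_a\preceq\eta_b$ for $a<b$. The partitions $\tau^n\eta_a=\bigvee_{j\ge-n}\tau^{-j}\cD_{a(j+n)}$ increase to the partition of $\bar M$ into points.

\begin{Lem}\label{partition}
Let $a$ and $b$ lie in the same gap. For a.e. $x$ the following hold.
\begin{itemize}
\item[(i)] $d(f^jx,f^jy)\le C(x)e^{-bj}d(x,y)$ for all $y\in\eta_a(x)$ and $j\ge0$.
\item[(ii)] If $a<b$, then $\mu_x^{\eta_a}(\eta_b(x))>0$.
\item[(iii)] If $m_\infty=0$ and $a\in\Gamma_q$, then $\mu_x^{\eta_a}(\{x\})>0$.
\item[(iv)] If $a\in\Gamma_0$, then $\eta_a$ is subordinate to the stable manifolds. Any two subordinate partitions $\xi,\xi'$ satisfy $\mu_x^\xi(\xi'(x))>0$.
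\end{itemize}
\end{Lem}

\begin{proof}
(i) Apply Lemma \ref{cone} with $c_1<a,b<c_2$. Since $K$ is tempered, its hypothesis holds for all $y\in\eta_a(x)$ and all $N$, with $j_0$ independent of $y$. Let $N\to\infty$. For $j<j_0$ use that $f$ is Lipschitz.

(ii) Use (i) with a rate slightly larger than $b$, together with \eqref{boundary}. This gives $p=p(x)$ such that $\eta_b(x)$ is the intersection of $\eta_a(x)$ with the element of $\bigvee_{j\le p}f^{-j}\cD_{bj}$ containing $x$. For each $p$ the latter partition is finite, so such intersections have positive conditional measure a.e.

(iii) Here $E^-=\{0\}$, and the argument for (i) gives $f^{j_0}y=f^{j_0}x$ for all $y\in\eta_a(x)$. By \eqref{integrable}, $f^{j_0}$ is a local diffeomorphism at a.e. $x$, so $x$ is isolated in $\eta_a(x)$. Almost every point lies in the support of its conditional measure, which proves (iii).

(iv) Clearly $\eta_a(x)\subset W^s(x)$. For $a<b\in\Gamma_0$, \eqref{boundary} and the nullity of the hyperplanes give $W_{b,r}(x)\subset\eta_a(x)$ for small $r$. So $\eta_a$ is subordinate.

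Lemma \ref{cone}, applied with $c_2>a$ and a sequence of values $c_1\to0$, shows that $e^{an}d(f^nx,f^ny)\to0$ for every $y\in W^s(x)$. Thus $W^s(x)$, with the metric $\sup_ne^{an}d(f^ny,f^nz)$, embeds in the space of null sequences in $\R^{\mathsf n}$ and is separable. For $\mu_x^\xi$-a.e. $y$, the set $\xi'(y)$ contains a ball about $y$ in this metric. Hence countably many elements of $\xi'$ carry $\mu^\xi_x$, and the last assertion follows.
\end{proof}

By (iv), $\mu_x^\xi$ and $\mu_x^{\xi'}$ are nonzero and proportional on $\xi(x)\cap\xi'(x)$. Together with the Besicovitch density theorem, this shows that Definition \ref{def:main} does not depend on $\xi$.

\begin{Rmk}\label{nonergodic}
Suppose that $\mu$ is not ergodic. Forward averages of continuous functions are constant on stable sets. Hence every subordinate partition refines the ergodic decomposition, and so does $f^{-1}\epsilon$. The conditional measures of $\mu$ for these partitions are therefore those of its ergodic components. It follows that Definition \ref{def:main} can be checked on the components, and that $F_\mu(f)$ is the average of their folding entropies. Subordinate partitions exist: \eqref{boundary} does not use ergodicity, and one takes $\eta_{1/p}$ on the union of the basins of the components for which $p$ is the least positive integer with $1/p\in\Gamma_0$.
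\end{Rmk}

\subsection{Conditional information}
For measurable partitions $\beta,\zeta$ of $\bar M$ let
\[I(\beta|\zeta)(\bar x)=-\log\bar\mu^\zeta_{\bar x}(\beta(\bar x)),\qquad H(\beta|\zeta)=\int I(\beta|\zeta)d\bar\mu.\]
We use the chain rule $I(\beta\vee\beta'|\zeta)=I(\beta|\zeta)+I(\beta'|\beta\vee\zeta)$ freely; see \cite{Rokhlin,Parry}. For an increasing partition $\xi$ put $h(\xi)=H(\tau\xi|\xi)$. Then $h(\xi)\le h_\mu(f)<\infty$ (see \cite{Rokhlin} or \cite[Lemma 3.1]{LW}), and $h(\epsilon)=F_\mu(f)$. The chain rule and the ergodic theorem give
\begin{equation}\label{birkhoff}
I(\tau^n\xi|\xi)=nh(\xi)+o(n)\quad\text{a.e. and in }L^1.
\end{equation}

\begin{Lem}\label{info}
Let $\xi$ and $\eta$ be increasing partitions.
\begin{itemize}
\item[(i)] If $\xi\preceq\eta$ and $I(\eta|\xi)<\infty$ a.e., then $h(\xi)=h(\eta)$.
\item[(ii)] For every $a>0$, $I(\tau^n\xi|\xi\vee\tau^n\eta_a)=o(n)$ a.e. and in $L^1$.
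\end{itemize}
\end{Lem}

\begin{proof}
(i) Expanding $I(\tau^n\eta|\xi)$ in two ways gives
\[I(\eta|\xi)+I(\tau^n\eta|\eta)=I(\tau^n\xi|\xi)+I(\eta|\xi)\circ\tau^{-n}.\]
Divide by $n$ and take limits in probability.

(ii) The function equals $\sum_{j=0}^{n-1}\phi_{n-j}\circ\tau^{-j}$, where $\phi_p=I(\tau\xi|\xi\vee\tau^p\eta_a)$. By martingale convergence, $\phi_p\to0$ a.e. Chung's maximal inequality on each element of $\xi$ gives $\int\sup_p\phi_p\,d\bar\mu\le h(\xi)+1$. The conclusion follows from Maker's ergodic theorem, as in the proof of the Shannon--McMillan--Breiman theorem.
\end{proof}

Suppose $I(\beta|\zeta)<\infty$ a.e. A {\it weight} for $(\beta,\zeta)$ is a nonnegative $\beta\vee\zeta$-measurable function whose values on the elements of $\beta\vee\zeta$ inside any one element of $\zeta$ add up to at most $1$, after a null set is discarded. A weight remains a weight when $\zeta$ is refined. The product of weights for $(\beta,\zeta)$ and $(\beta',\beta\vee\zeta)$ is a weight for $(\beta\vee\beta',\zeta)$. The next lemma is a form of Barron's coding inequality \cite{Barron}; compare \cite{Tong}.

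\begin{Lem}\label{coding}
If $w_n$ is a weight for $(\beta_n,\zeta_n)$, then almost everywhere
\[I(\beta_n|\zeta_n)\le-\log w_n+2\log n\quad\text{for all large }n.\]
In particular, almost everywhere:
\begin{itemize}
\item[(i)] $I(\beta_n|\zeta_n)\le I(\beta_n|\zeta_n')+o(n)$ if $\zeta_n'\preceq\zeta_n$;
\item[(ii)] $I(\beta_n|\zeta_n)(\bar x)\le\log N_n(\bar x)+o(n)$ if $\zeta_n(\bar x)$ meets at most $N_n(\bar x)$ elements of $\beta_n$.
\end{itemize}
\end{Lem}

\begin{proof}
We have $\int w_ne^{I(\beta_n|\zeta_n)}d\bar\mu\le1$. Apply Markov's inequality and the Borel--Cantelli lemma. For (i) take $w_n=e^{-I(\beta_n|\zeta_n')}$. For (ii) take the uniform weight on the elements of positive conditional measure.
\end{proof}

\section{Proof of Theorem \ref{thm1} -- full dimension}\label{dim}

Theorem \ref{thm1} will be deduced from the following statement.

\begin{Thm}\label{thm:LY}
Let $\mu$ be an ergodic measure of a $C^{1+\alpha}$ map. There are numbers $\gamma_i\in[0,m_i]$, $1\le i\le q$, such that $\delta^s(x)=\sum_{i=1}^q\gamma_i$ for a.e. $x$. If $m_\infty=0$, then also
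\[h_\mu(f)=F_\mu(f)+\sum_{i=1}^q\kappa_i\gamma_i.\]
\end{Thm}

For $a\in\Gamma_i$ put
\[h_i=h(\eta_a),\qquad\underline\delta_i=\liminf_{t\to\infty}\frac1tI(\cD_t|\eta_a),\qquad\overline\delta_i=\limsup_{t\to\infty}\frac1tI(\cD_t|\eta_a).\]
The limits can be taken along any arithmetic progression. As for every measure on $\R^{\mathsf n}$, they agree a.e. with the lower and upper pointwise dimensions of $\mu_x^{\eta_a}$ defined by balls. By Lemmas \ref{partition}(ii) and \ref{info}(i), none of the three quantities depends on $a\in\Gamma_i$. By Lemmas \ref{partition}(iii) and \ref{info}(i),
\begin{equation}\label{hq}
h_q=F_\mu(f)\quad\text{if }m_\infty=0.
\end{equation}

The main estimate says that a single accurate observation of the orbit, made at a late time, detects a difference of entropies.

\begin{Prop}\label{transverse}
Let $c_1<c<c_2$ lie in one gap, and let $K$ be given by Lemma \ref{cone}. Let $\xi$ be an increasing partition of $\bar M$ such that for a.e. $\bar x$ there is $j_0$ with
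\begin{equation}\label{adapted}
d(x_j,y_j)\le1/K(\tau^j\bar x)\quad\text{for all }\bar y\in\xi(\bar x),\ j\ge j_0.
\end{equation}
Fix an integer $L\ge1$ and put $\cT_n=\tau^{-Ln}\cD_{c(L+1)n}$. Then
\[\int\liminf_{n\to\infty}\frac1nI(\cT_n|\xi)\,d\bar\mu\ge h(\xi)-h(\eta_c).\]
\end{Prop}

\begin{proof}
The finite partitions $\cP_p=\bigvee_{j=0}^p\tau^{-j}\cD_{cj}$ increase to $\eta_c$. If $\bar y\in(\xi\vee\tau^{-N}\cD_{cN})(\bar x)$, then Lemma \ref{cone} gives
\[d(x_j,y_j)\le C(\bar x)e^{-c_2j}+K(\tau^N\bar x)e^{(c_1-c)N},\qquad j_0\le j\le N.\]
The last term tends to $0$ as $N\to\infty$. By \eqref{boundary}, there are a.e. finite measurable functions $p_*$ and $N_p$ such that, for every $p$,
\begin{equation}\label{determine}
(\xi\vee\cP_{p_0}\vee\tau^{-N}\cD_{cN})(\bar x)\subset\cP_p(\bar x)\quad\text{if }p_0\ge p_*(\bar x),\ N\ge N_p(\bar x).
\end{equation}
Note that $p_*$ does not depend on $p$. Also, by Lemma \ref{info}(ii),
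\[H(\tau^\ell\xi|\xi\vee\eta_c)\le H(\tau^\ell\eta_c|\eta_c)+H(\tau^\ell\xi|\xi\vee\tau^\ell\eta_c)=\ell h(\eta_c)+o(\ell).\]

Given $\vep>0$, first choose $p_0$ with $\bar\mu\{p_*\le p_0\}>1-\vep$. Next choose $\ell$, and after it $p$, so large that
\begin{gather*}
\log(2\#\cP_{p_0})<\vep\ell,\qquad\|I(\tau^\ell\xi|\xi)-\ell h(\xi)\|_{L^1}<\vep\ell,\\
H(\tau^\ell\xi|\xi\vee\cP_p)<\ell(h(\eta_c)+\vep).
\end{gather*}
Finally choose $N_0$ so that $G=\{p_*\le p_0,\ N_p\le N_0\}$ has measure greater than $1-\vep$. Let
\[\cY=\cP_{p_0}\vee\{G,G^c\},\qquad\cQ=\{G^c\}\cup\{G\cap P:P\in\cP_p\}.\]
By \eqref{determine}, $\cQ\preceq\xi\vee\cY\vee\tau^{-N}\cD_{cN}$ for all $N\ge N_0$. Take $N=Ln+j$ and apply $\tau^j$. For $n\ge N_0$ this yields
\begin{equation}\label{Q}
\tau^j\cQ\preceq\tau^j\xi\vee\tau^j\cY\vee\cT_n,\qquad0\le j\le n.
\end{equation}

Define $\varphi=I(\tau^\ell\xi|\xi\vee\cP_p)$ on $G$ and $\varphi=I(\tau^\ell\xi|\xi)$ on $G^c$. Then $e^{-\varphi}$ is a weight for $(\tau^\ell\xi,\xi\vee\cQ)$, and
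\[\int\varphi\,d\bar\mu\le\ell\big(h(\eta_c)+2\vep+\vep h(\xi)\big).\]
Let $n'=\lfloor n/\ell\rfloor$ and $\cY_n=\bigvee_{i=0}^{n'-1}\tau^{i\ell}\cY$. By \eqref{Q}, for $0\le i<n'$ the function $e^{-\varphi\circ\tau^{-i\ell}}$ is a weight for $(\tau^{(i+1)\ell}\xi,\ \tau^{i\ell}\xi\vee\cT_n\vee\cY_n)$. The product of these functions is therefore a weight for $(\tau^{n'\ell}\xi,\ \xi\vee\cT_n\vee\cY_n)$. The chain rule and Lemma \ref{coding} give, almost everywhere,
\begin{align*}
I(\tau^{n'\ell}\xi|\xi)&\le I(\cT_n|\xi)+I(\cY_n|\xi\vee\cT_n)+I(\tau^{n'\ell}\xi|\xi\vee\cT_n\vee\cY_n)\\
&\le I(\cT_n|\xi)+\vep n+\sum_{i=0}^{n'-1}\varphi\circ\tau^{-i\ell}+o(n).
\end{align*}
The left side is $nh(\xi)+o(n)$. By the ergodic theorem for $\tau^{-\ell}$, the sum divided by $n$ converges a.e. to a function with integral $\frac1\ell\int\varphi\,d\bar\mu$. The integral in the statement is thus at least $h(\xi)-h(\eta_c)-\vep(3+h(\xi))$. Let $\vep\to0$.
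\end{proof}

\begin{Prop}\label{h0}
$h_0=h_\mu(f)$.
\end{Prop}

\begin{proof}
Take $c_1<c<c_2$ in $\Gamma_0$ and the corresponding $K$. We use Ma\~n\'e's construction \cite{Mane}. Let $E\subset\bar M$ be a set of positive measure on which $K$ is bounded, and let $R$ be the first return time to $E$. Let $\cP$ consist of $E^c$ and of the intersections of $E\cap\{R=r\}$ with the elements of $\cD_{Ar}$, $r\ge1$, where $A$ is a constant. Since $R$ is integrable on $E$ and $\log\#\cD_{Ar}=O(r)$, the entropy of $\cP$ is finite.

As $f$ is Lipschitz and $K$ is tempered, for large $A$ we have $d(x_j,y_j)\le1/K(\tau^j\bar x)$ whenever $\bar x\in E$, $\bar y\in\cP(\bar x)$ and $0\le j\le R(\bar x)$. So for any finite partition $\cP'$ of $\bar M$, the partition $\xi=\bigvee_{j\ge0}\tau^{-j}(\cP\vee\cP')$ satisfies \eqref{adapted}, with $j_0$ the first entrance time to $E$. Proposition \ref{transverse} with $L=1$ and Lemma \ref{coding}(ii) give
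\[h_{\bar\mu}(\tau,\cP')\le h_{\bar\mu}(\tau,\cP\vee\cP')=h(\xi)\le h_0+2\mathsf nc.\]
Take the supremum over $\cP'$, and then let $c\to0$. This proves $h_\mu(f)\le h_0$. The opposite inequality holds for every increasing partition.
\end{proof}

Define
\[\gamma_i=\frac{h_{i-1}-h_i}{\kappa_i},\qquad1\le i\le q.\]

\begin{Lem}\label{upper}
We have $\overline\delta_q=0$ a.e. For $1\le i\le q$ we have $\gamma_i\ge0$ and $\overline\delta_{i-1}\le\overline\delta_i+\gamma_i$ a.e.
\end{Lem}

\begin{proof}
Put $\beta_n=\tau^n\eta_a$, so that $\cD_{an}\preceq\beta_n$. For $a\in\Gamma_q$, \eqref{birkhoff} gives $a\overline\delta_q\le h_q$. Letting $a\to\infty$ proves the first assertion.

Now let $a\in\Gamma_{i-1}$ and $b\in\Gamma_i$. By \eqref{birkhoff} and Lemma \ref{info}(ii),
\begin{align*}
I(\beta_n|\eta_a)&=nh_{i-1}+o(n),\\
I(\beta_n|\eta_b)&=I(\tau^n\eta_b|\eta_b)-I(\tau^n\eta_b|\eta_b\vee\beta_n)=nh_i+o(n).
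\end{align*}
Lemma \ref{coding}(i) gives $h_i\le h_{i-1}$. It also gives
\begin{align*}
I(\cD_{an}|\eta_a)&=I(\beta_n|\eta_a)-I(\beta_n|\eta_a\vee\cD_{an})\\
&\le I(\beta_n|\eta_a)-I(\beta_n|\eta_b\vee\cD_{an})+o(n)\\
&=I(\beta_n|\eta_a)-I(\beta_n|\eta_b)+I(\cD_{an}|\eta_b)+o(n).
\end{align*}
Hence $\overline\delta_{i-1}\le\overline\delta_i+(h_{i-1}-h_i)/a$. Let $a\uparrow\kappa_i$.
\end{proof}

\begin{Lem}\label{lower}
For $1\le i\le q$ we have $\int\underline\delta_{i-1}d\mu\ge\int\underline\delta_id\mu+\gamma_i$ and $\gamma_i\le m_i$.
\end{Lem}

\begin{proof}
Fix $b\in\Gamma_i$ with $b<(1+\alpha)\kappa_i$, and an integer $L$ with $\kappa_i(L+1)<bL$. Take $a\in\Gamma_{i-1}$ and $c\in\Gamma_i$ so close to $\kappa_i$ that
\[c(L+1)\le bL,\qquad b<(1+\alpha)a.\]
Put $\theta=c(L+1)-aL$. It tends to $\kappa_i$ as $a,c\to\kappa_i$. With $N=Ln$ we have
\[\cT_n=f^{-N}\cD_{aN+\theta n}\preceq\eta_b.\]
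The partition $\eta_a$ satisfies \eqref{adapted} for every tempered $K$, so Proposition \ref{transverse} gives
\begin{equation}\label{T}
\int\liminf_{n\to\infty}\frac1nI(\cT_n|\eta_a)\,d\mu\ge h_{i-1}-h_i.
\end{equation}

By Lemma \ref{partition}(i), the image of $(\eta_a\vee\cD_{\theta n})(x)$ under $f^N$ has diameter at most $C(x)e^{-aN-\theta n}$. So the number of elements of $\cT_n$ meeting $(\eta_a\vee\cD_{\theta n})(x)$ is bounded in $n$. Using both parts of Lemma \ref{coding}, and $\eta_a\vee\cT_n\preceq\eta_b$, we obtain
\begin{align*}
I(\cD_{\theta n}|\eta_a)&=I(\cD_{\theta n}\vee\cT_n|\eta_a)+o(n)\\
&=I(\cT_n|\eta_a)+I(\cD_{\theta n}|\eta_a\vee\cT_n)+o(n)\\
&\ge I(\cT_n|\eta_a)+I(\cD_{\theta n}|\eta_b)+o(n).
\end{align*}
Divide by $\theta n$, take lower limits and integrate. The first assertion follows from \eqref{T} as $\theta\to\kappa_i$.

For the second, fix a typical $\bar x$ and let $y\in\eta_a(x_0)$. Constants below depend on $\bar x$ but not on $y$. In \eqref{taylor} we have $|u_j|\le e^{-aj}$ and $|z_j|\le C_0e^{-(1+\alpha)aj}$. Write $u_j=u_j^-+u_j^0+u_j^+$, the three parts having exponents less than, equal to and greater than $-\kappa_i$. Measure $u_j^-$ with a norm for the gap $\Gamma_i$ with $c_2=b$, and $u_j^+$ with a norm for the gap $\Gamma_{i-1}$ with $c_1<a$. For $b<b'<(1+\alpha)a$, \eqref{norm} and temperedness give
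\[\|u^-_{j+1}\|\le e^{-b}\|u_j^-\|+Ce^{-b'j},\qquad\|u_j^+\|\le e^{c_1}\|u_{j+1}^+\|+Ce^{-b'j}.\]
Iterate the first inequality from $0$ to $N$. Iterate the second from $N$ to $\infty$, using $e^{c_1j}\|u_j^+\|\to0$. The result is $|u_N^-|+|u_N^+|\le Ce^{-bN}$.

Thus $\exp_{x_N}^{-1}f^N(\eta_a(x_0))$ has diameter at most $2e^{-aN}$ and lies within $Ce^{-bN}$ of a subspace of dimension $m_i$. Since $aN+\theta n\le bN$, the set $\eta_a(x_0)$ meets at most $Ce^{m_i\theta n}$ elements of $\cT_n$. By Lemma \ref{coding}(ii) and \eqref{T}, $h_{i-1}-h_i\le m_i\theta$. Let $\theta\to\kappa_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
Lemmas \ref{upper} and \ref{lower} give $0\le\gamma_i\le m_i$, as well as $\overline\delta_0\le\sum_i\gamma_i$ a.e. and $\int\underline\delta_0d\mu\ge\sum_i\gamma_i$. Hence $\underline\delta_0=\overline\delta_0=\sum_i\gamma_i$ a.e. By Lemma \ref{partition}(iv) this is $\delta^s$. Proposition \ref{h0} gives $h_\mu(f)=h_q+\sum_i\kappa_i\gamma_i$, and \eqref{hq} finishes the proof.
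\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Delta(\mu)$ be the right side of \eqref{formula} minus the left side. It is well defined because $0\le F_\mu(f)\le h_\mu(f)<\infty$.

Suppose first that $\mu$ is ergodic. If $m_\infty>0$, then $\Delta(\mu)=\infty$ and $\delta^s\le\dim E^s-m_\infty<\dim E^s$. If $m_\infty=0$, then
\[\Delta(\mu)=\sum_{i=1}^q\kappa_i(m_i-\gamma_i),\qquad\dim E^s-\delta^s=\sum_{i=1}^q(m_i-\gamma_i),\]
and all the terms are nonnegative. In both cases $\Delta(\mu)\ge0$, with equality if and only if $\delta^s=\dim E^s$.

In general, $\Delta(\mu)$ is the average of $\Delta$ over the ergodic components, and $\delta^s$ is computed on the components (Remark \ref{nonergodic}). This proves the existence of $\delta^s$ and the equivalence. If \eqref{formula} holds, the sum of the negative exponents is integrable. Then $\int\log|\det Df|d\mu=\int\sum_i\lambda_i\,d\mu>-\infty$, which gives \eqref{integrable} because $\det Df$ is bounded.

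Finally, a measure that is absolutely continuous with respect to $\cH^k$ has lower pointwise dimension at least $k$ almost everywhere. So an inverse SRB measure has $\delta^s=\dim E^s$ a.e.
\end{proof}

\section{Proof of Theorem \ref{thm2} -- failure of sufficiency}\label{ano}

In this section $f$ is as in Theorem \ref{thm2}. It is a covering with $\ell\ge2$ sheets, and $k=\dim E^s\ge1$. We use the following standard facts \cite{Prz,QXZ}. The local stable discs $W(x)$, $x\in M$, are tangent to $E^s$, depend continuously on $x$ in the $C^1$ topology, and are contracted uniformly and exponentially. There is $r_1>0$ such that $y\in W(x)$ whenever $d(f^jx,f^jy)\le r_1$ for all $j\ge0$. The function $D^s=|\det(Df|_{E^s})|$ is H\"older continuous. The shift $\tau$ is expansive, so the entropy is upper semicontinuous and there are finitely many periodic points of each period.

Write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. We first produce measures satisfying the formula. For constant $g$ the construction gives the equilibrium state studied by Mihailescu \cite{Mih}.

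\begin{Lem}\label{exist}
For every $g\in\cG$ there is an ergodic measure $\mu$ which satisfies \eqref{formula} and has $J_f=1/g$ $\mu$-a.e.
\end{Lem}

\begin{proof}
Let $\phi=\log g+\log D^s$. Take a small stable disc $W_*$ with $\diam f^jW_*\le r_1$ for all $j\ge0$. Since $\sum_{f^nz=y}e^{S_n\log g(z)}=1$, a change of variables gives
\[\cH^k(W_*)=\int_{f^{-n}W_*}e^{S_n\phi}d\cH^k.\]
Let $Z_n$ be a maximal $(n,r_1)$-separated subset of $f^{-n}W_*$. Each point of $f^{-n}W_*$ stays $r_1$-close to some $z\in Z_n$ at all times $j\ge0$, and so lies in $W(z)$. By uniform continuity, $S_n\phi$ oscillates by $o(n)$ on $W(z)$, uniformly in $z$. Hence $\cH^k(W_*)\le e^{o(n)}\sum_{z\in Z_n}e^{S_n\phi(z)}$, and the topological pressure of $\phi$ is nonnegative.

By upper semicontinuity, $\phi$ has an ergodic equilibrium state $\mu$ \cite{Walters}. Jensen's inequality on the elements of $f^{-1}\epsilon$ gives $F_\mu(f)\le-\int\log g\,d\mu$, with equality only if $J_f=1/g$ a.e. Therefore
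\[h_\mu(f)\ge-\int\log g\,d\mu-\int\log D^sd\mu\ge F_\mu(f)-\int\log D^sd\mu\ge h_\mu(f),\]
where the last step is \eqref{ineq}. All three inequalities are equalities.
\end{proof}

Absolute continuity forces the sums $S_n\log g$ to concentrate along stable discs. To measure this, put
\[Q_n(g,R)=\sup_{x\in M,\,u\in\R}\cH^k\{y\in W(x):|S_n\log g(y)-u|\le R\}.\]

\begin{Lem}\label{singular}
Let $g\in\cG$ satisfy $\inf_nQ_n(g,1)=0$. Then every ergodic measure $\mu$ with $J_f=1/g$ a.e. is singular on stable manifolds.
\end{Lem}

\begin{proof}
Let $\xi=\eta_a$ with $a\in\Gamma_0$. Take $r_0$ so small that $\xi(x)\subset W(x)$ and $f$ is injective on $\xi(x)$. The function $I=I(\xi|f^{-1}\xi)$ is finite a.e. and constant on the elements of $\xi$. By invariance and the hypothesis on $J_f$,
\[\mu_x^{f^{-1}\xi}=\int\sum_{fz=y}g(z)\delta_z\,d\mu^\xi_{fx}(y).\]
The restriction of this measure to $\xi(x)$ is $e^{-I(x)}\mu_x^\xi$. So for Borel sets $A\subset\xi(x)$,
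\begin{equation}\label{transport}
\mu^\xi_{fx}(fA)=e^{-I(x)}\int_A\frac1g\,d\mu_x^\xi.
\end{equation}
Let $\psi(x)\in(0,\infty]$ be the derivative at $x$ of $\mu^\xi_x$ with respect to volume on $W(x)$. It exists $\mu$-a.e. It is the density on the absolutely continuous part, and it is infinite on the singular part. Since $f$ is a local diffeomorphism between stable leaves, \eqref{transport} gives
\begin{equation}\label{cocycle}
\psi=e^I\,g\,D^s\cdot(\psi\circ f)\qquad\mu\text{-a.e.}
\end{equation}
In particular the set $\{\psi<\infty\}$ is invariant.

Suppose the lemma is false. By ergodicity, $\psi<\infty$ a.e. Choose $x$ with law $\mu$, and then $y$ with law $\mu_x^\xi$. Each of $x,y,f^nx,f^ny$ has law $\mu$. Hence there is $R$, independent of $n$, such that with probability at least $1/2$ we have $|\log\psi|\le R$ at all four points. Moreover $S_nI(x)=S_nI(y)$ because $\xi$ is increasing, and $|S_n\log D^s(x)-S_n\log D^s(y)|\le C$ by H\"older continuity. On that event, \eqref{cocycle} yields
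\[|S_n\log g(y)-S_n\log g(x)|\le4R+C,\qquad\psi(y)\le e^R.\]
Consequently, for every $n$,
\[\tfrac12\le e^RQ_n(g,4R+C)\le e^R\lceil4R+C\rceil Q_n(g,1),\]
a contradiction.
\end{proof}

We now destroy this concentration by a small, rapidly oscillating perturbation. The use of Baire category is in the spirit of the theorem of Campbell and Quas \cite{CQ} on generic $C^1$ expanding maps.

\begin{Lem}\label{generic}
The set of $g\in\cG$ with $\inf_nQ_n(g,1)=0$ is residual.
\end{Lem}

\begin{proof}
If $Q_n(g',2)<\vep$, then $Q_n(\cdot,1)<\vep$ on a neighborhood of $g'$. So it suffices, given $g\in\cG$ and $\beta,\vep>0$, to find $n$ and $g'$ within distance $2\beta$ of $g$ with $Q_n(g',2)<\vep$. Let $n$ be a large integer, to be fixed at the end in terms of $g,\beta,\vep$.

\smallskip
{\it Step 1: the perturbation.} There are only finitely many $y$ for which $fy,\dots,f^ny$ are not distinct. Choose an open neighborhood $O$ of these points with $\cH^k(W(x)\cap O)<\vep/2$ for all $x$. By compactness there is $\rho>0$ such that, for $y\notin O$, the $n\ell$ points of $\bigcup_{j=1}^nf^{-1}(f^jy)$ are at mutual distance greater than $\rho$.

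Cover $M$ by open sets $U_1,\dots,U_p$ of diameter less than $\rho$, each carrying a smooth function $\theta_i$ such that $d\theta_i|_{E^s}$ vanishes nowhere. Choose continuous functions $b_i:M\to[0,1]$ with compact support in $U_i$ and $\max_ib_i\equiv1$. For $N\ge1$ define
\[\chi_N=\sin\Big(\sum_{i=1}^pb_i\cos(N^i\theta_i)\Big),\qquad
g_N(z)=\frac{g(z)e^{\beta\chi_N(z)}}{\sum_{fz'=fz}g(z')e^{\beta\chi_N(z')}}.\]
Then $g_N\in\cG$ and $\|\log g_N-\log g\|_\infty\le2\beta$.

\smallskip
{\it Step 2: a sum of independent variables.} Fix $y_0\notin O$. For $y$ near $y_0$, enumerate $f^{-1}(f^jy)$ continuously as $z_{j,l}(y)$, $1\le l\le\ell$, with $z_{j,1}(y)=f^{j-1}y$. The maps $z_{j,l}$ are local diffeomorphisms preserving $E^s$. By the choice of $\rho$, the index sets
\[A_{j,l}=\{i:z_{j,l}(y_0)\in\operatorname{supp}b_i\}\]
are pairwise disjoint. Let $A$ be their union, and put $\Theta_i=\theta_i\circ z_{j,l}$ for $i\in A_{j,l}$. For $t\in(\R/2\pi\Z)^A$ define
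\begin{gather*}
Y_{j,l}(t)=g(z_{j,l}(y_0))\exp\Big(\beta\sin\Big(\sum_{i\in A_{j,l}}b_i(z_{j,l}(y_0))\cos t_i\Big)\Big),\\
\Phi(t)=\sum_{j=1}^n\log\frac{Y_{j,1}(t)}{\sum_lY_{j,l}(t)}.
\end{gather*}
Since $g$ and the $b_i$ are continuous, $y_0$ has a neighborhood $V$, independent of $N$, on which
\begin{equation}\label{frozen}
\big|S_n\log g_N(y)-\Phi\big((N^i\Theta_i(y))_{i\in A}\big)\big|\le1.
\end{equation}

Under the Haar probability $\mathbb P$ on the torus, the $n$ summands of $\Phi$ are independent, and each has oscillation at most $4\beta$. Their variances are bounded below by some $v=v(g,\beta)>0$. To see this, choose $i\in A_{j,1}$ with $b_i(z_{j,1}(y_0))=1$ and condition on the other coordinates. The $j$-th summand becomes
\[t_i\mapsto-\log\big(1+Be^{-\beta\sin(B'+\cos t_i)}\big).\]
Here $B'\in\R/2\pi\Z$ and, because $\ell\ge2$, the number $B$ lies in a compact subset of $(0,\infty)$ depending only on $g$ and $\beta$. These functions form a compact family of nonconstant functions, which gives the bound $v$. The Berry--Esseen theorem now yields
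\begin{equation}\label{BE}
\sup_{u\in\R}\mathbb P(|\Phi-u|\le4)\le C(g,\beta)/\sqrt n.
\end{equation}

\smallskip
{\it Step 3: equidistribution on stable discs.} Let $w\ge0$ be continuous with compact support in $V$. We claim that for every nonzero $(\nu_i)\in\Z^A$,
\begin{equation}\label{weyl}
\sup_{x\in M}\Big|\int_{W(x)}w\exp\Big(\sqrt{-1}\sum_{i\in A}\nu_iN^i\Theta_i\Big)d\cH^k\Big|\to0\quad\text{as }N\to\infty.
\end{equation}
By compactness it is enough to consider a sequence of discs $W(x_N)$ whose parametrizations converge in $C^1$. Let $i_*$ be the largest index with $\nu_{i_*}\ne0$. In the parameters, the phase is $N^{i_*}\Psi_N$, where $\Psi_N$ converges in $C^1$ to the pullback of $\nu_{i_*}\Theta_{i_*}$. This limit has no critical points, since $d\Theta_{i_*}|_{E^s}\ne0$. After a finite partition of unity we may use $\Psi_N$ as one of the coordinates. The resulting amplitudes converge in $L^1$, and \eqref{weyl} follows from the Riemann--Lebesgue lemma.

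Let $\sigma:\R\to[0,1]$ be continuous, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. The functions $\sigma(\Phi-u)$, $u\in\R$, are equicontinuous on the torus, so their Fej\'er means converge uniformly in $u$. By \eqref{frozen}, \eqref{BE} and \eqref{weyl},
\[\int_{W(x)\cap\{|S_n\log g_N-u|\le2\}}w\,d\cH^k\le\frac{C(g,\beta)}{\sqrt n}\int_{W(x)}w\,d\cH^k+o(1)\]
as $N\to\infty$, uniformly in $x$ and $u$. Sum this over a finite partition of unity on $M\setminus O$ subordinate to the neighborhoods $V$. We get
\[\limsup_{N\to\infty}Q_n(g_N,2)\le\frac\vep2+\frac{C(g,\beta)}{\sqrt n}\sup_x\cH^k(W(x)).\]
Fix $n$ so that the right side is less than $\vep$, and take $g'=g_N$ with $N$ large.
\end{proof}

Theorem \ref{thm2} follows by combining Lemmas \ref{exist}, \ref{singular} and \ref{generic}. \qed

\section{Application to entropy production}\label{app}

\subsection{Vanishing of entropy production}
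If $\mu$ satisfies \eqref{pesin}, then $e_\mu(f)$ equals the defect $\Delta(\mu)$ of Section \ref{dim}. Theorem \ref{thm1} therefore has the following consequence.

\begin{Prop}
Let $\mu$ be an invariant measure of a $C^{1+\alpha}$ map satisfying \eqref{pesin}. Then $e_\mu(f)=0$ if and only if $\delta^s(x)=\dim E^s(x)$ for $\mu$-a.e. $x$.
\end{Prop}

\subsection{A singular SRB measure with zero entropy production}
The map of Theorem \ref{thm3} lies on the boundary between the thin solenoidal attractors and the fat ones of Tsujii \cite{Tsujii}. The dimension is computed below by the usual transversality method; much more general dimension results for this family are due to Ren \cite{Ren}. The singularity is analogous to that of typical self-similar sets with overlaps in \cite{PSS}.

\begin{proof}[Proof of Theorem \ref{thm3}]
In the coordinate $w=1/y$ the fiber map is $w\mapsto2w/(1+2w\cos2\pi x)$, so $f$ is a real-analytic local diffeomorphism of the torus. We work on the invariant cylinder $\R/\Z\times\R$, where $\det Df=1$.

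\smallskip
{\it Step 1: the measure.} For $x\in[0,1]$ and $\omega=(\omega_1,\omega_2,\dots)\in\{0,1\}^{\mathbb N}$ put
\[x_n(\omega)=\frac{x+\omega_1+2\omega_2+\dots+2^{n-1}\omega_n}{2^n},\qquad
Y_n(x,\omega)=\sum_{j=1}^n2^{1-j}\cos2\pi x_j(\omega),\]
and $Y=\lim_nY_n$. Denoting the shift by $\sigma$, we have
\begin{equation}\label{selfsimilar}
Y(x,\omega)=Y_n(x,\omega)+2^{-n}Y(x_n(\omega),\sigma^n\omega).
\end{equation}
Let $\nu_x$ be the law of $Y(x,\omega)$ when the digits are independent and uniform. It depends weakly continuously on $x$. Put $\mu=\int_0^1\delta_x\times\nu_x\,dx$.

The system $(f,\mu)$ is a factor of the inverse limit of the doubling map with Lebesgue measure, and has the doubling map as a factor. So it is ergodic with entropy $\log2$. Its exponents are $\pm\log2$. Thus \eqref{pesin} holds, and $\mu$ is an SRB measure \cite{QZ}. The vertical lines form a partition subordinate to the stable manifolds, with conditional measures $\nu_x$. Almost every vertical line contains a $\mu$-generic point, and then consists of such points. So the basin has full area.

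\smallskip
{\it Step 2: full dimension.} Let $\omega_1=0$ and $\omega_1'=1$. For $1\le n\le\infty$, with $Y_\infty=Y$, write
\begin{equation}\label{difference}
Y_n(x,\omega)-Y_n(x,\omega')=2\cos\pi x+R_n(x).
\end{equation}
The points $x_2(\omega)$ and $x_2(\omega')$ differ by an odd multiple of $1/4$, so the corresponding cosines differ by at most $\sqrt2$. Hence
\[|R_n|\le\frac{\sqrt2}2+\sum_{j\ge3}2^{2-j}<1.71,\qquad|R_n'|\le8\pi\sum_{j\ge2}4^{-j}=\frac{2\pi}3.\]
Where $|\cos\pi x|\ge0.9$, the difference \eqref{difference} has absolute value at least $0.09$. The rest of $[0,1]$ is an interval on which $\sin\pi x>0.43$, and there the derivative of \eqref{difference} is less than $-0.6$. So for each $0<s<1$,
\[\int_0^1|Y(x,\omega)-Y(x,\omega')|^{-s}dx\le C_s\quad\text{whenever }\omega_1\ne\omega_1'.\]

Now let $x,\omega,\omega'$ be independent and uniform. The two sequences first differ at place $n+1$ with probability $2^{-n-1}$. Given this event, $x_n(\omega)=x_n(\omega')$ is uniform on $[0,1]$ and independent of $(\sigma^n\omega,\sigma^n\omega')$. By \eqref{selfsimilar},
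\[\int_0^1\!\!\iint|y-y'|^{-s}d\nu_x(y)d\nu_x(y')dx\le C_s\sum_{n\ge0}2^{-n-1}2^{ns}<\infty.\]
Thus for a.e. $x$ the lower pointwise dimension of $\nu_x$ is at least $s$, $\nu_x$-a.e. Letting $s\to1$ gives $\delta^s=1$. By Theorem \ref{thm1} the formula \eqref{formula} holds, that is, $\log2=F_\mu(f)+\log2$. Hence $F_\mu(f)=0$ and $e_\mu(f)=0$.

\smallskip
{\it Step 3: singularity.} Suppose that $\mu$ is not singular with respect to area. Its absolutely continuous part is invariant, so by ergodicity $\mu$ has a density $\rho$. Since $\det Df=1$,
\[\rho(fp)=\sum_{fp'=fp}\rho(p')\ge\rho(p)\quad\text{for a.e. }p.\]
By ergodicity again, $\rho$ is $\mu$-a.e. equal to a constant $c\in(0,\infty)$, and so $\|\rho\|_\infty=c$. By weak continuity, $\nu_x\le c\Leb$ for {\it every} $x\in[0,1]$.

Fix $z\in[0,1]$ and $n\ge1$. Choose $\omega,\omega'$ with $\omega_1=0$, $\omega_1'=1$ and all other digits equal, so that $x_n(\omega)$ and $x_n(\omega')$ lie within $2^{1-n}$ of $z$ for all $x\in[0,1]$. The difference \eqref{difference} is positive at $x=0$ and negative at $x=1$, so it vanishes at some $x$. For this $x$, the two prefixes of length $n$ give the same affine map $A(y)=Y_n(x,\omega)+2^{-n}y$ in \eqref{selfsimilar}. Therefore
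\[2^{-n}A_*\big(\nu_{x_n(\omega)}+\nu_{x_n(\omega')}\big)\le\nu_x\le c\Leb=2^{-n}A_*(c\Leb).\]
Thus $\nu_{x_n(\omega)}+\nu_{x_n(\omega')}\le c\Leb$. Letting $n\to\infty$ gives $2\nu_z\le c\Leb$ for every $z$, which contradicts $\|\rho\|_\infty=c$.

So $\mu$ is carried by a set of zero area. By Fubini's theorem, $\nu_x$ is singular for a.e. $x$.
\end{proof}

\begin{Rmk}
In this example $J_f=1$ $\mu$-a.e., so regularity of the Jacobian on a set of full $\mu$-measure does not restore the Conjecture. The conditions of \cite{Liu08,LW} also require $\sum_{fz=y}1/J_f(z)=1$ for {\it Lebesgue}-a.e. $y$ on stable manifolds.

The example also shows that the integral of the Jacobian series in (H)$''$ must be understood to be positive as well as finite, as it is in the proof in \cite{LW}, where one divides by it. Indeed, put $J_f=1$ on a completely invariant set of zero area carrying $\mu$, and $J_f=2$ elsewhere. Then the above identity holds, and the series $\prod_{n\ge0}J_f(f^np)/J_f(f^np')$ vanishes for $\mu$-a.e. $p$ and Lebesgue-a.e. $p'$ on the vertical line through $p$.
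\end{Rmk}

\end{document}
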